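# A short proof that the Verblunsky coefficients of the q-Gamma weight satisfy q-Painlevé VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane proved that the Verblunsky coefficients of a quotient of $q$-Gamma functions satisfy a discrete Painlevé equation, in Lax form, on a Sakai surface of type $A_3^{(1)}$. We give a short proof that can be checked by hand. Vieta's formula splits the Lax map into three elementary steps. The surface, the action on its Picard group and the translation are then read from one table. The splitting also shows that the equation is the Jimbo–Sakai $q$-Painlevé VI equation after an explicit change of variables.

## 1. Introduction

Let $0<q<1$, let $a,b\in\mathbb C^*$ with $|b|<1$, and put
$$w(z)=\frac{(az;q)_\infty(\bar a/z;q)_\infty}{(bz;q)_\infty(\bar b/z;q)_\infty},\qquad (z;q)_\infty=\prod_{j\ge0}(1-zq^j).$$
Let $\phi_n$ be the monic orthogonal polynomials for $w(e^{i\theta})\,d\theta/2\pi$, and let $\phi_n^*(z)=z^n\overline{\phi_n(1/\bar z)}$. The Verblunsky coefficients are $\alpha_n=\phi_n(0)$. Szegő's recursion [11] reads
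$$\Phi_{n+1}=B_n\Phi_n,\qquad \Phi_n=\begin{pmatrix}\phi_n\\ \phi_n^*\end{pmatrix},\qquad B_n(z)=\begin{pmatrix}z&\alpha_{n+1}\\ \bar\alpha_{n+1}z&1\end{pmatrix},\qquad |\alpha_{n+1}|<1 .$$
The weight satisfies
$$W(z)w(qz)=V(z)w(z),\qquad V=(bz-1)(qz-\bar a),\quad W=(az-1)(qz-\bar b).\tag{1}$$
The hypothesis $|b|<1$ is implicit in the contour shift of [2]. Remark 2 shows that it cannot be dropped.

**Previous results.** The theorem is due to Biane [2]; all references are to the arXiv version. He obtains a Lax pair by Laguerre's method and computes the resulting birational map by elimination and factorization. He extends the map to blown-up surfaces by local expansions. He then determines a $10\times10$ matrix on the Picard group curve by curve, omitting most of these computations. I know of no other proof of the whole theorem.

Several related results are known.

- Ismail and Witte [5] derived $q$-difference relations for polynomials on the circle.
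- Ormerod, Witte and Forrester [9] related a deformation of the little $q$-Jacobi polynomials to the linear problem of Jimbo and Sakai [6].
- Nagao and Yamada [8, §3.2.3] studied the same direction of deformation for the $q$-Garnier system. They give the evolution implicitly, by conditions at the roots of an auxiliary polynomial. Identity (8) below is a matrix form of their relation.
- Dzhamay, Filipuk and Stokes [3] gave a general procedure for bringing a recurrence to standard form. It starts by computing the Picard action.

**What is new.** The new ingredient is the factorization (2) of Biane's map, with its proof by Vieta's formula in §4. It replaces the elimination, the local expansions and the curve-by-curve computation. It also shows that the equation is $q$-Painlevé VI, which corrects a side remark in [2]. For the Lax pair we use the standard Riemann–Hilbert argument, which goes back to [4, 1]; see [7] for a related $q$-difference case. Apart from Szegő's recursion and elementary facts about blow-ups and root systems, the proof is self-contained.

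## 2. Statement

**Parameters.** Let $\mathbf c=(\kappa_1,\kappa_2,\theta_1,\theta_2;c_1,c_2,c_3,c_4)$ consist of nonzero numbers with $\kappa_1\kappa_2c_1c_2c_3c_4=\theta_1\theta_2$. Put
$$C(z)=(z-c_1)(z-c_2),\qquad D(z)=\kappa_1\kappa_2(z-c_3)(z-c_4),$$
$$c_5=\frac{c_1c_2}{\theta_1},\quad c_6=\frac{c_1c_2}{\theta_2},\quad c_7=\frac1{\kappa_1},\quad c_8=\frac q{\kappa_2},\qquad k=\frac{q\theta_1}{\kappa_2}=\frac{c_1c_2c_8}{c_5}=\frac{qc_3c_4c_6}{c_7}.$$
Let $\tilde{\mathbf c}$ be obtained by multiplying $\kappa_1$ and $\theta_1$ by $q$. This divides $c_5$ and $c_7$ by $q$. Call $\mathbf c$ *generic* if
$$c_1\ne c_2,\quad c_3\ne c_4,\quad c_ic_j\ne k\ \ (1\le i<j\le4),\quad c_5\notin\{c_6,qc_6,c_7\},\quad c_8\notin\{c_6,c_7,c_7/q\}.$$

**Matrices.** Let $\mathcal M(\mathbf c)$ be the set of matrices
$$A(z)=\begin{pmatrix}\kappa_1z^2+\ast z+\theta_1&\ast z+\ast\\ z(\ast z+\ast)&\kappa_2z^2+\ast z+\theta_2\end{pmatrix}\quad\text{with}\quad\det A=CD .$$
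We say that $A$ *has coordinates* if $A_{12}$ has degree one and its root $y$ is not in $\{0,c_1,\dots,c_4\}$. Its Jimbo–Sakai coordinates are then $y$ and
$$\xi=C(y)/A_{11}(y)=A_{22}(y)/D(y).$$
We call $A$ *regular* if moreover $\xi\ne c_5,c_8$.

Every pair with $y\notin\{0,c_1,\dots,c_4\}$ and $\xi\ne0$ comes from a matrix that is unique up to constant diagonal conjugation. Indeed, their values at $y$ determine $A_{11}$ and $A_{22}$, and then $A_{11}A_{22}-CD$ has degree at most 3 and vanishes at $0$ and $y$.

A *successor* of $A\in\mathcal M(\mathbf c)$ is a matrix $\tilde A\in\mathcal M(\tilde{\mathbf c})$ that satisfies the Lax equation
$$\tilde A(z)B(z)=B(qz)A(z),\qquad B(z)=G\operatorname{diag}(z,1),$$
for some $G\in GL_2(\mathbb C)$.

**Surfaces.** For generic $\mathbf c$, let $X(\mathbf c)$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at the points
$$(y,\xi)=(c_1,0),\ (c_2,0),\ (c_3,\infty),\ (c_4,\infty),\ (0,c_5),\ (0,c_6),\ (\infty,c_7),\ (\infty,c_8).$$
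Define $X(\tilde{\mathbf c})$ likewise. The Picard group has a basis consisting of the fibre classes $H_y,H_\xi$ and the exceptional classes $F_1,\dots,F_8$. We identify the two Picard groups by these bases. The strict transforms of the lines $\xi=\infty$, $y=\infty$, $\xi=0$, $y=0$ have classes
$$\Delta_0=H_\xi-F_3-F_4,\quad \Delta_1=H_y-F_7-F_8,\quad \Delta_2=H_\xi-F_1-F_2,\quad \Delta_3=H_y-F_5-F_6 .$$
Their sum is the anticanonical class $\delta$. Their orthogonal complement is the root lattice $D_5^{(1)}$, with simple roots
$$\begin{gathered}\rho_0=F_3-F_4,\qquad \rho_1=F_1-F_2,\qquad \rho_2=H_y-F_1-F_3,\\ \rho_3=H_\xi-F_5-F_7,\qquad \rho_4=F_7-F_8,\qquad \rho_5=F_5-F_6,\end{gathered}$$
numbered as in [2]. Let $s_i$ be the reflection in $\rho_i$. Let $\sigma$ be the diagram automorphism that fixes $H_y,H_\xi$ and permutes the $F_i$ by $(13)(24)(57)(68)$.

**Theorem.**

**(a)** *For $n\ge0$ let $\mathbf c_n=(bq^{n+1},aq,\bar bq^n,\bar a;\ \bar a/q,1/b,\bar b/q,1/a)$. There are matrices $A_n\in\mathcal M(\mathbf c_n)$ such that*
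$$V(z)\Phi_n(qz)=A_n(z)\Phi_n(z),\qquad A_{n+1}(z)B_n(z)=B_n(qz)A_n(z).$$
*The first row of $A_n$ is*
$$\Big(bq^{n+1}z^2+t_nz+\bar bq^n,\quad (bq^{n+1}-a)\alpha_{n+1}z+(\bar a-\bar bq^n)\alpha_n\Big),$$
*where*
$$t_n=(1-q)bq^n\sum_{j=1}^n\alpha_j\bar\alpha_{j-1}+(a-bq^{n+1})\alpha_{n+1}\bar\alpha_n-q^n(q+\bar ab).$$

**(b)** *For every $\mathbf c$, passing to a successor defines a birational map $T:(y,\xi)\mapsto(\tilde y,\tilde\xi)$, given by*
$$h=\frac{c_1c_2}{y}\,\frac{1-\xi/c_5}{1-\xi/c_8},\qquad
\tilde\xi=\frac{c_6c_8}{\xi}\,\frac{(h-c_1)(h-c_2)}{(h-k/c_3)(h-k/c_4)},\qquad
\tilde y=h\,\frac{1-\tilde\xi/c_6}{1-q\tilde\xi/c_7}.\tag{2}$$
*With denominators cleared, these equations hold whenever $A$ is regular and its successor has coordinates.*

**(c)** *For generic $\mathbf c$, the map $T$ is an isomorphism $X(\mathbf c)\to X(\tilde{\mathbf c})$ of surfaces of type $A_3^{(1)}$. It maps $\Delta_i$ to $\Delta_{i+2}$ (indices mod 4), so it is also an isomorphism between the complements of these curves. On the roots it is the translation*
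$$T_*\rho_i=\rho_i\ \ (i\le3),\qquad T_*\rho_4=\rho_4-\delta,\qquad T_*\rho_5=\rho_5+\delta,$$
*and $T_*=\sigma s_4s_3s_2s_0s_1s_2s_3s_4$ is a reduced expression. Thus $T$ is a discrete Painlevé equation in the sense of Sakai* [10].

**(d)** *The coordinates of $A_n$ are*
$$y_n=\frac{(\bar a-\bar bq^n)\alpha_n}{(a-bq^{n+1})\alpha_{n+1}},\qquad \xi_n=\frac{(y_n-\bar a/q)(y_n-1/b)}{bq^{n+1}y_n^2+t_ny_n+\bar bq^n}.$$
*They satisfy $(y_{n+1},\xi_{n+1})=T(y_n,\xi_n)$ in the sense of (b). For almost every $(a,b)$, all $\mathbf c_n$ are generic, all $A_n$ are regular, and no denominator in (2) vanishes.*

## 3. The Lax pair: proof of (a)

Let $\nu_n=\|\phi_n\|^2$. By orthogonality, the Laurent expansions on the unit circle have gaps:
$$\begin{aligned}
w\phi_n&=\big(\cdots-\alpha_{n+1}\nu_nz^{-1}\big)+\big(\nu_nz^n+\cdots\big),\\
w\phi_n^*&=\big(\cdots+\nu_n\big)+\big(\ast z^{n+1}+\cdots\big).
\end{aligned}$$
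The second line comes from $w\phi_n^*=z^n\overline{w\phi_n}$ on the circle. The coefficient of $z^{-1}$ in the first line follows because $w\phi_{n+1}=zw\phi_n+\alpha_{n+1}w\phi_n^*$ has no constant term.

Write this splitting as $w\Phi_n=E_n^-+E_n^+$. The vector $E_n^+$ is holomorphic for $|z|<1/|b|$, and $E_n^-$ is holomorphic for $|z|>|b|$. The identity continues both meromorphically to $\mathbb C^*$. Since $B_nE_n^+$ contains only positive powers and $B_nE_n^-$ only nonpositive powers, we have $E_{n+1}^\pm=B_nE_n^\pm$. The matrices $Y_n^\pm=(\Phi_n,\ \pm E_n^\pm)$ therefore satisfy
$$Y_{n+1}^\pm=B_nY_n^\pm,\qquad Y_n^+=Y_n^-\begin{pmatrix}1&w\\0&1\end{pmatrix},\tag{3}$$
$$Y_n^+=\left[\begin{pmatrix}\alpha_n&1\\1&0\end{pmatrix}+O(z)\right]\operatorname{diag}(1,\nu_nz^n)\qquad(z\to0),\tag{4}$$
$$Y_n^-=\begin{pmatrix}1+O(z^{-1})&-\alpha_{n+1}z^{-1}+O(z^{-2})\\ O(1)&1+O(z^{-1})\end{pmatrix}\operatorname{diag}(z^n,-\nu_n)\qquad(z\to\infty).\tag{5}$$
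Their common determinant is entire, so by (4) and (5) it equals $-\nu_nz^n$. Define
$$A_n(z)=Y_n^\pm(qz)\operatorname{diag}\big(V(z),W(z)\big)\,Y_n^\pm(z)^{-1}.\tag{6}$$
By (1) and (3), the two signs give the same matrix. The two equations in (a) follow at once, and so does $\det A_n=q^nVW=CD$. The functions of the second kind $E_n^\pm/w$ satisfy the same linear equations as $\Phi_n$.

With the sign $+$, formulas (6) and (4) show that $A_n$ is holomorphic on $|z|\le1$, and
$$A_n(0)=\begin{pmatrix}\alpha_n&1\\1&0\end{pmatrix}\begin{pmatrix}\bar a&0\\0&\bar bq^n\end{pmatrix}\begin{pmatrix}\alpha_n&1\\1&0\end{pmatrix}^{-1}=\begin{pmatrix}\bar bq^n&(\bar a-\bar bq^n)\alpha_n\\0&\bar a\end{pmatrix}.$$
With the sign $-$, we see that $A_n$ is holomorphic on $|z|\ge1$. Indeed, the only possible singularity of $E_n^-(qz)$ there is a simple pole at $\bar b/q$, which $W$ cancels. By (5),
$$A_n(z)=\begin{pmatrix}bq^{n+1}z^2+O(z)&(bq^{n+1}-a)\alpha_{n+1}z+O(1)\\O(z^2)&aqz^2+O(z)\end{pmatrix}\qquad(z\to\infty).$$
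Liouville's theorem now gives $A_n\in\mathcal M(\mathbf c_n)$, with the stated $(1,2)$ entry.

Finally, Szegő's recursion shows that the coefficient of $z^{n-1}$ in $\phi_n$ is $\sum_{j=1}^n\alpha_j\bar\alpha_{j-1}$. Comparing coefficients of $z^{n+1}$ in the first row of $V(z)\Phi_n(qz)=A_n\Phi_n$ gives $t_n$. ∎

## 4. Vieta's formula: proof of (b)

**Step 1: one matrix that displays both points.** Let $A$ have coordinates and let $\tilde A$ be a successor. The Lax equation says
$$\tilde A=G\hat AG^{-1},\qquad \hat A=\begin{pmatrix}qA_{11}&qzA_{12}\\A_{21}/z&A_{22}\end{pmatrix}.$$
Conjugation by a constant lower triangular matrix multiplies the $(1,2)$ entry by a nonzero constant and adds constant multiples of that entry to the diagonal. Since $\deg\hat A_{12}=2>\deg\tilde A_{12}$, the matrix $G$ is not lower triangular. Hence $G=L'JL$, where $L,L'$ are lower triangular and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Define $p$ and $r$ by
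$$L\hat AL^{-1}=J\,(L'^{-1}\tilde AL')\,J=\begin{pmatrix}qp&\ast\, zA_{12}\\ \ast\,\tilde A_{12}&r\end{pmatrix},$$
where the stars are nonzero constants.

The first expression shows that $p,r$ differ from $A_{11},A_{22}$ by constant multiples of $zA_{12}$. The second shows that they differ from $\tilde A_{22}/q,\tilde A_{11}$ by constant multiples of $\tilde A_{12}$. Consequently
$$p=\frac{\kappa_2}{q}z^2+p_1z+\theta_1,\qquad r=q\kappa_1z^2+r_1z+\theta_2,\qquad \xi=\frac{C(y)}{p(y)}=\frac{r(y)}{D(y)}.\tag{7}$$
Taking determinants gives
$$pr-CD=\lambda\,zA_{12}\tilde A_{12},\qquad\lambda\in\mathbb C^*.\tag{8}$$
If $\tilde A$ has coordinates, we also get
$$\tilde\xi=\frac{C(\tilde y)}{r(\tilde y)}=\frac{p(\tilde y)}{D(\tilde y)}.\tag{9}$$

**Step 2: three quadratics.** Suppose that $A$ is regular and that $\tilde A$ has coordinates.

The quadratic $C-\xi p$ vanishes at $y$. Its leading coefficient is $1-\xi/c_8$ and its constant term is $c_1c_2(1-\xi/c_5)$. So its other root is the number $h\in\mathbb C^*$ defined in (2).

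Next let $Q=C-\xi p-\tilde\xi r+\xi\tilde\xi D$. Then
$$DQ=(r-\xi D)(p-\tilde\xi D)-(pr-CD).$$
By (7)–(9), both terms on the right are divisible by $(z-y)(z-\tilde y)$. Since $D(y)D(\tilde y)\ne0$, so is $Q$. The leading coefficient and constant term of $Q$ are
$$(1-\xi/c_8)(1-q\tilde\xi/c_7)\qquad\text{and}\qquad c_1c_2(1-\xi/c_5)(1-\tilde\xi/c_6).$$
Vieta's formula therefore gives the third equation of (2):
$$\tilde y\,(1-q\tilde\xi/c_7)=h\,(1-\tilde\xi/c_6).\tag{10}$$

Finally,
$$p-\tilde\xi D=\frac{\kappa_2}{q}\,(1-q\tilde\xi/c_7)\,(z-\tilde y)(z-k/h).$$
Indeed, the two sides have the same coefficient of $z^2$, both vanish at $\tilde y$, and by (10) both have constant term $\theta_1(1-\tilde\xi/c_6)$.

Now $k$ is the product of the roots of $p$, so $h^2p(k/h)=k\,p(h)$. Hence
$$\xi\tilde\xi\,h^2D(k/h)=\xi\,h^2p(k/h)=k\,\xi p(h)=k\,C(h).$$
Since $k/(\kappa_1\kappa_2c_3c_4)=c_6c_8$, this is the second equation of (2).

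**Step 3: successors exist on a dense open set.** Normalize $A_{12}=z-y$ and put $\beta=A_{21}'(0)$. As in [2], take
$$G=\begin{pmatrix}q\kappa_1-\kappa_2&q\\-\beta&q\theta_1-\theta_2\end{pmatrix}.$$
Suppose that $G$ is invertible. Its first row is a left eigenvector of the leading coefficient of $\hat A$, with eigenvalue $q\kappa_1$. Its second row is a left eigenvector of $\hat A(0)$, with eigenvalue $\theta_2$. So $\tilde A=G\hat AG^{-1}$ is a successor.

The conditions that $G$ be invertible and that $\tilde A$ have coordinates are Zariski open in $(y,\xi)$. To see that they can be met, fix a general $y$ and let $\xi\to0$. The middle coefficient of $A_{11}$ tends to infinity while that of $A_{22}$ stays bounded. The coefficient of $z$ in $\det A=CD$ then forces $\beta\to\infty$, so $G$ is invertible. Likewise $p_1\to\infty$ while $r_1$ stays bounded, by (7). Writing $CD=\sum P_jz^j$, we find from (8) that $\tilde A_{12}$ has degree one and
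$$y\tilde y=\frac{\theta_2p_1+\theta_1r_1-P_1}{q\kappa_1p_1+\kappa_2r_1/q-P_3}.\tag{11}$$
Thus $\tilde y\to\theta_2/(q\kappa_1y)\notin\{0,c_1,\dots,c_4\}$, as required.

So $T$ is defined on a dense open set. It is birational because each step in (2) is. ∎

Formula (11), with $p_1,r_1$ taken from (7), is Biane's formula for $\tilde y$. Substituting for $h$ in (2) gives his product formula for $\tilde\xi$, whose prefactor should read $c_1c_2/(q\kappa_1\theta_1\xi)$.

## 5. The surface: proof of (c)

**The type.** The curves $\Delta_i$ form an anticanonical cycle of four $(-2)$-curves, which is the configuration $A_3^{(1)}$. There is no other anticanonical divisor. To see this, consider a form of bidegree $(2,2)$ that vanishes at the eight points, and apply Vieta's formula on the four boundary lines. Each corner coefficient then equals itself times $c_1c_2c_7c_8/(c_3c_4c_5c_6)=q$, so it is zero. The form thus has more than two zeros on each line and vanishes on all four.

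**The isomorphism.** Recall the elementary transformation
$$(u,v)\mapsto(u',v),\qquad u'=u\,\frac{v-v_2}{v-v_1},\qquad v_1\ne v_2.$$
It blows up $(0,v_1)$ and $(\infty,v_2)$, and contracts the strict transforms of the lines $v=v_1$ and $v=v_2$ to $(\infty,v_1)$ and $(0,v_2)$. Away from these lines it is an isomorphism.

Suppose that a surface is the blow-up of $\mathbb P^1\times\mathbb P^1$ at those two points, with classes $F,F'$, and at further points off the two lines. Then $(u',v)$ presents the same surface as another blow-up. The classes $F,F'$ are replaced by $H_v-F$ and $H_v-F'$, and
$$H_{u'}=H_u+H_v-F-F'.$$

Up to rescaling and inverting a coordinate, the three steps of (2) consist of one, two and one elementary transformations. The table follows the eight points through these steps. A star marks an exceptional curve that has just been replaced. Every unstarred entry is found by substituting the previous entry in (2), using the expressions for $k$ in §2. For example, $\xi\tilde\xi=c_5c_7/q$ on $h=0$, and $\tilde y=c_3c_4h/k$ on $\tilde\xi=\infty$.

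| $(y,\xi)$ | $(h,\xi)$ | $(h,\tilde\xi)$ | $(\tilde y,\tilde\xi)$ | final class |
|---|---|---|---|---|
| $(c_1,0)$ | $(c_2,0)$ | $(c_2,0)^*$ | $(c_2,0)$ | $\tilde F_2=H_h-F_1$ |
| $(c_2,0)$ | $(c_1,0)$ | $(c_1,0)^*$ | $(c_1,0)$ | $\tilde F_1=H_h-F_2$ |
| $(c_3,\infty)$ | $(k/c_3,\infty)$ | $(k/c_3,\infty)^*$ | $(c_4,\infty)$ | $\tilde F_4=H_h-F_3$ |
| $(c_4,\infty)$ | $(k/c_4,\infty)$ | $(k/c_4,\infty)^*$ | $(c_3,\infty)$ | $\tilde F_3=H_h-F_4$ |
| $(0,c_5)$ | $(0,c_5)^*$ | $(0,c_7/q)$ | $(\infty,c_7/q)^*$ | $\tilde F_7=F_5+N$ |
| $(0,c_6)$ | $(\infty,c_6)$ | $(\infty,c_8)$ | $(\infty,c_8)$ | $\tilde F_8=F_6$ |
| $(\infty,c_7)$ | $(0,c_7)$ | $(0,c_5/q)$ | $(0,c_5/q)$ | $\tilde F_5=F_7$ |
| $(\infty,c_8)$ | $(\infty,c_8)^*$ | $(\infty,c_6)$ | $(0,c_6)^*$ | $\tilde F_6=F_8+N$ |

Here $N=H_{\tilde\xi}-H_\xi$. Genericity ensures that in each step the contracted lines are distinct and each contains only one of the eight points. The fourth column lists the points that define $X(\tilde{\mathbf c})$. Hence $T$ is an isomorphism.

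**The Picard action.** A tilde on a class denotes its pull-back by $T$. The rule for fibre classes gives
$$H_h=H_y+H_\xi-F_5-F_8,\qquad N=2H_h-\sum_{i=1}^4F_i=\delta+\rho_4-\rho_5,$$
$$H_{\tilde y}=H_h+H_{\tilde\xi}-(H_\xi-F_5)-(H_\xi-F_8)=H_y+N .$$
Together with the last column of the table, this is the whole action on the Picard group. Substitution gives
$$\tilde\Delta_i=\Delta_{i+2},\qquad\tilde\rho_i=\rho_i\ \ (i\le3),\qquad \tilde\rho_4=\rho_5+N=\rho_4+\delta,\qquad\tilde\rho_5=\rho_4-N=\rho_5-\delta .$$
Inverting gives the stated action of $T_*$.

**The reduced word.** Use the standard model
$$\rho_0=\delta-e_1-e_2,\qquad\rho_i=e_i-e_{i+1}\ \ (1\le i\le4),\qquad\rho_5=e_4+e_5,$$
where the $e_i$ are orthonormal for the negative of the intersection form. We list only the $e_i$ that move:

- $T_*$ sends $e_5$ to $e_5+\delta$.
- $\sigma$ sends $(e_1,e_5)$ to $(\delta-e_1,-e_5)$.
- $s_0s_1$ sends $(e_1,e_2)$ to $(\delta-e_1,\delta-e_2)$. Hence $s=s_4s_3s_2(s_0s_1)s_2s_3s_4$ sends $(e_1,e_5)$ to $(\delta-e_1,\delta-e_5)$.

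So $T_*$ and $\sigma s$ agree on the $\rho_i$. They also agree on the $\Delta_i$, and these classes together span $\delta^\perp$ over $\mathbb Q$. An isometry that fixes $\delta^\perp$ pointwise sends $H_y$ to some $H_y+t\delta$, and $(H_y+t\delta)^2=4t$ forces $t=0$. Therefore $T_*=\sigma s$.

Finally, $T_*$ makes exactly eight positive roots negative, one in each family $\pm e_i-e_5+\mathbb Z\delta$ with $i\le4$. Its length is thus eight, and the word is reduced. ∎

## 6. Proof of (d)

The formulas for $y_n,\xi_n$ and the recursion follow from (a) and (b). It remains to prove the last sentence of (d).

For $\mathbf c_n$ we have $k=\bar bq^n/a$ and
$$bq\,(c_5,c_6,c_7,c_8)=\big(\bar a/(\bar bq^n),\ 1,\ q^{-n},\ bq/a\big).$$
So all $\mathbf c_n$ are generic if none of $a/b$, $a\bar b$, $|a|^2$, $|a/b|^2$ lies in $q^{\mathbb Z}$.

The $\alpha_j$ are real-analytic in $(a,b)$ on $\mathbb C\times\{|b|<1\}$. After clearing denominators, regularity of $A_n$ is the nonvanishing of a real-analytic function. It therefore suffices to find one regular example for each $n$.

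Take $b=aq$, so that $w=|1-az|^2$ on the circle. The polynomials are
$$\phi_n(z)=\sum_{j=0}^n\frac{1-|a|^{2j+2}}{1-|a|^{2n+2}}\,\bar a^{\,n-j}z^j,$$
as one checks by multiplying by $w$. Let $a\to0$. Then $ay_n\to(1-q^{n+1})/(1-q^{n+2})\in(0,1)$, whereas $a(c_1,\dots,c_4)\to(0,1/q,0,1)$. By (a), $bq\xi_n=\phi_n(y_n)/\phi_n(qy_n)\to q^{-n}$, whereas $bq(c_5,c_8)=(q^{-n-1},q^2)$. So $A_n$ is regular for small $a\ne0$.

Lastly, for generic parameters the numerator and denominator in each equation of (2) have no common zero. The cleared equations then prevent a denominator from vanishing. ∎

## 7. The equation is q-Painlevé VI

**Corollary.** *In the variables $f=h$ and $g=1/\xi$, the map $T$ is the $q$-Painlevé VI equation of* [6]:
$$g\tilde g=b_3b_4\frac{(f-b_5)(f-b_6)}{(f-b_7)(f-b_8)},\qquad f\tilde f=b_7b_8\frac{(\tilde g-qb_1)(\tilde g-qb_2)}{(\tilde g-b_3)(\tilde g-b_4)}.$$
*Here*
$$(b_1,\dots,b_8)=\Big(\frac1{c_5},\frac1{c_7},\frac1{c_6},\frac1{c_8},\frac k{c_3},\frac k{c_4},c_1,c_2\Big),\qquad \frac{b_3b_4b_5b_6}{b_1b_2b_7b_8}=q,$$
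*and each step multiplies $b_1,b_2,b_5,b_6$ by $q$.*

*Proof.* The first equation is the middle equation of (2). For the second, eliminate $\tilde y$ between (10) and the definition $\tilde y\tilde h=c_1c_2(1-q\tilde\xi/c_5)/(1-\tilde\xi/c_8)$. ∎

For the weight $w$, put $x_n=bq\xi_n$. For almost every $(a,b)$ we obtain
$$x_nx_{n+1}=\frac{(qh_n-\bar a)(bh_n-1)}{(ah_n-q^{n+1})(h_n-\bar bq^n)},\qquad
h_nh_{n+1}=\frac{(\bar a-\bar bq^{n+1}x_{n+1})(1-q^{n+1}x_{n+1})}{(bq-ax_{n+1})(1-x_{n+1})},$$
with $x_0=1$ and $h_0=-\alpha_1$. The Verblunsky coefficients are recovered from
$$\frac{\alpha_{n+1}}{\alpha_n}=h_n\,\frac{(\bar a-\bar bq^n)(bq-ax_n)}{(a-bq^{n+1})(\bar a-\bar bq^nx_n)}.$$

**Remark 1.** The remark at the end of §5.3 of [2] states that $T_*$ is not conjugate to the Jimbo–Sakai translation $\rho_2\mapsto\rho_2-\delta$, $\rho_3\mapsto\rho_3+\delta$. In the model of §5, the latter is $e_3\mapsto e_3+\delta$, while $T_*$ is $e_5\mapsto e_5+\delta$. They are conjugate by $s_3s_4$, in agreement with the Corollary.

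**Remark 2.** Part (a) can fail for $|b|>1$. Take $1<|b|<1/q$ and $a=bq^2$. On the circle, $w$ is proportional to $|R|^{-2}$, where $R(z)=(1-z/\bar b)(1-qbz)$ has no zero in the closed disc. This is a Bernstein–Szegő weight, so $\phi_n^*=R$ for $n\ge2$ [11]. For $n\ge5$, comparing degrees in $V(z)R(qz)=A_{21}\phi_n+A_{22}R$ forces $A_{21}=0$. At $z=\bar b$ the right side then vanishes and the left side does not.
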